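\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\osc}{\operatorname{osc}}
\newenvironment{proof}{\par\smallskip\noindent{\sl Proof. }}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Large-time behaviour of the anisotropic porous medium equation with arbitrary exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative finite mass solutions of $u_t=\sum_i(u^{m_i})_{x_ix_i}$ with no restriction on the exponents $m_i>0$. Their fate is decided by the number $q$ that solves $\sum_i(q-m_i)_+=2$. For $q>1$ we find the asymptotic profile of every solution. It is a self-similar fundamental solution in the directions with $m_i<q$. In the directions with $m_i=q$ its mass spreads according to an isotropic porous medium equation in logarithmic time. In the directions with $m_i>q$ the mass distribution freezes and retains a memory of the data. For $q=1$ mass is conserved and we find the exact order of the superexponential decay. For $q<1$ there is extinction in finite time.
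\end{abstract}

\section{Introduction}

This paper is concerned with the long-time behaviour of the \emph{anisotropic porous medium equation}
\begin{equation}\label{APM}
u_t=\sum_{i=1}^N(u^{m_i})_{x_ix_i}\quad\mbox{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $0<m_1\le\dots\le m_N$ and $u_0\ge0$ has finite mass $M=\int u_0\,dx$. When all exponents equal $m$ and $m>m_c:=1-2/N$, every solution approaches the Barenblatt solution with its own mass, see \cite{Vlibro}. When $m<m_c$, compactly supported bounded data vanish in finite time, see \cite{BC,VazSmooth}.

Song and Jian \cite{SJ05,SJ06} constructed fundamental solutions and finite mass solutions of \eqref{APM}. The asymptotic theory is due to Feo, V\'azquez and Volzone. They proved that a unique self-similar fundamental solution attracts all solutions of a given mass, first for fast diffusion \cite{FVV1}, then for slow diffusion \cite{FVV2}, and very recently in the mixed regime \cite{FVV3}, where $m_1\ge m_c$ is also required. With $\overline m=\frac1N\sum_im_i$, all these results assume

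\smallskip
\noindent(H1)\hfill$\overline m>m_c$,\hfill\null

\noindent(H2)\hfill$m_i<\overline m+2/N$ \ for all $i$.\hfill\null
\smallskip

\noindent Under these conditions the self-similar solution decays and expands in every direction. Condition (H2) is a severe one: in the plane it reads $|m_1-m_2|<2$. The failure of (H1) is listed as an open problem in \cite{FVV1}. For related equations of $p$-Laplacian type there are estimates of the support, and strong anisotropy is known to be able to stop propagation in some directions, see \cite{AS,DT,DMV}. We know of no asymptotic profile for \eqref{APM} outside (H2).

Our aim is to remove both conditions. We classify all exponents according to the decay of the solutions, and we determine the asymptotic profile whenever this decay is not faster than every power of $t$.

\subsection{The threshold exponent}

Let $q$ be the unique solution of
\begin{equation}\label{q}
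\sum_{i=1}^N(q-m_i)_+=2 .
\end{equation}
We call the direction $x_i$ \emph{active} if $m_i<q$, \emph{borderline} if $m_i=q$, and \emph{frozen} if $m_i>q$. The numbers of directions of each kind are $k\ge1$, $l\ge0$ and $n\ge0$, and we write
$$
x=(y,z,w)\in\R^k\times\R^l\times\R^n .
$$
Condition (H2) means that $l=n=0$. In that case $q=\overline m+2/N$, and (H1) means that $q>1$. In general, $q-1$ has the sign of $2-\sum_i(1-m_i)_+$.

Dropping the last $l+n$ terms of \eqref{APM} gives the \emph{active equation}
\begin{equation}\label{act}
u_t=\sum_{i=1}^k(u^{m_i})_{y_iy_i}\quad\mbox{in }\R^k\times(0,\infty).
\end{equation}
We put $\sigma_i=(q-m_i)/2>0$ for $i\le k$, so that $\sum_i\sigma_i=1$.

\subsection{Self-similar solutions}

Assume $q>1$, and let $\alpha=1/(q-1)$ and $a_i=\alpha\sigma_i$. The active equation satisfies (H1) and (H2) in dimension $k$. It has one self-similar fundamental solution of each mass $M\ge 0$ (see Proposition \ref{fund}),
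$$
U_M(y,t)=t^{-\alpha}F_M(t^{-a_1}y_1,\dots,t^{-a_k}y_k).
$$

A formal computation shows the role of the other directions. Suppose that $u$ is close to $U_{\rho}(y,t)$, with a mass $\rho=\rho(z,w,t)$ that varies slowly. Integration of \eqref{APM} in $y$ gives $\rho_t\approx\sum_{j>k}\big(\int U_\rho^{m_j}dy\big)_{x_jx_j}$, and the $j$-th term carries the factor $t^{-\alpha(m_j-1)}$. In a frozen direction this factor is integrable at infinity. In a borderline direction it equals $1/t$, and
\begin{equation}\label{kappa}
\int_{\R^k}F_\rho^q\,dy=\kappa\rho^{\gamma},\qquad \gamma:=1+\frac2k,\quad\kappa:=\int_{\R^k}F_1^q\,dy .
\end{equation}
We are thus led to $\rho_s=\Delta_z\rho^\gamma$ in the time $s=\kappa\log t$. The Barenblatt solution of this equation with mass $M$ is
$$
B_M(z,s)=s^{-\beta}\Big(C_M-\frac{b}{k+2}\,\frac{|z|^2}{s^{2b}}\Big)_+^{k/2},\qquad b=\frac{k}{2(k+l)},\quad\beta=lb .
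$$
For $t>1$ we define
$$
W_M(y,z,t)=\begin{cases}U_M(y,t)&\mbox{if }l=0,\\ U_{B_M(z,\kappa\log t)}(y,t)&\mbox{if }l\ge1,\end{cases}
\qquad h(t)=t^{-\alpha}(\log t)^{-\frac{\alpha l}{k+l}} .
$$

\subsection{Main results}

Solutions are those constructed in \cite{FVV1,FVV2,FVV3}, see Section \ref{sec.basic}. A datum is called \emph{good} if it is nonnegative, bounded, compactly supported and not zero.

\begin{theorem}\label{main}
Let $q>1$ and $u_0\in L^1_+(\R^N)$. As $t\to\infty$, the marginal $\mu_t(w)=\int u(y,z,w,t)\,dy\,dz$ converges in $L^1(\R^n)$ to a function $\mu\ge0$ of mass $M$ (for $n=0$, $\mu$ is the number $M$). With $\mathcal U(x,t)=W_{\mu(w)}(y,z,t)$ we have
\begin{equation}\label{L1}
\lim_{t\to\infty}\|u(t)-\mathcal U(t)\|_1=0 .
\end{equation}
If $u_0$ is good, then $\|u(t)-\mathcal U(t)\|_p=o\big(h(t)^{1-1/p}\big)$ for $1\le p<\infty$. If $n\ge1$, the map $u_0\mapsto\mu$ is an order preserving $L^1$ contraction whose range is dense in $L^1_+(\R^n)$.
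\end{theorem}

\begin{theorem}\label{decay}
Let the exponents $m_i>0$ be arbitrary. If $q\ge1$, every finite mass solution conserves its mass. If $q<1$, the mass of every such solution tends to zero. If $u_0$ is good, there are constants $c,C>0$ such that the following holds for large $t$.

{\rm(i)} If $q>1$, then $c\,h(t)\le\|u(t)\|_\infty\le C\,h(t)$.

{\rm(ii)} If $q=1$, then $k\ge3$ and
$$
\exp\big(-C\,t^{\frac{k+l}{k-2}}\big)\le\|u(t)\|_\infty\le\exp\big(-c\,t^{\frac{k+l}{k-2}}\big).
$$

{\rm(iii)} If $q<1$, then $u(t)\equiv0$.
\end{theorem}

\noindent{\bf Remarks.} 1) The $L^1$ asymptotic theorems of \cite{FVV1,FVV2,FVV3} belong to the case $l=n=0$ of Theorem \ref{main}. The theorem shows that the mass determines the asymptotic behaviour if and only if $n=0$.

2) Although $F_M$ is not explicit in general, the profile in the borderline variables always is. Its exponent $1+2/k$ depends only on the number of active directions.

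3) Consider $u_t=u_{x_1x_1}+(u^m)_{x_2x_2}$ in the plane. For $m<3$ the attractor is the fundamental solution. For $m=3$ and $m>3$ it is, respectively,
$$
B_M\Big(x_2,\frac{\log t}{4\sqrt3\,\pi}\Big)\frac{e^{-x_1^2/4t}}{\sqrt{4\pi t}}\qquad\mbox{and}\qquad\mu(x_2)\,\frac{e^{-x_1^2/4t}}{\sqrt{4\pi t}} .
$$

4) The inequality $q>1$ appears as (H2*) in \cite{FVV3}, where it is shown to imply conservation of mass. Theorem \ref{decay} gives the exact condition, $q\ge1$. The average $\overline m$ is not the relevant quantity: the exponents $(\frac14,\frac14,\frac14,2)$ satisfy (H1), but $q=\frac{11}{12}$ and there is extinction.

5) For the isotropic equation with $m=m_c$, the order $t^{N/(N-2)}$ in (ii), with its sharp constant, is due to Galaktionov, Peletier and V\'azquez \cite{GPV}. Their analysis uses radial symmetry, which is not available here.

\subsection{Outline of later sections}

Sections \ref{sec.basic} and \ref{sec.smooth} contain the basic theory, the smoothing effect and extinction. Section \ref{sec.fund} treats the active equation, and Section \ref{sec.dec} compares the full flow with the reduced ones. The core of the paper is Section \ref{sec.border}, on the borderline directions. There the logarithm in $h$ is invisible to the scalings of the equation. We obtain it from the slice $z=0$, and then perform a diffusion limit in which the $U_\rho$ act as local equilibria. Theorem \ref{main} is proved in Section \ref{sec.asymp}. The case $q=1$ is studied in Section \ref{sec.crit} by means of a barrier for the mass above each dyadic level.

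\section{Preliminaries. Basic theory}\label{sec.basic}

This section holds in any dimension $N\ge1$. All data are nonnegative.

\subsection{Construction of solutions}

If $f$ lies between two positive constants, \eqref{APM} is uniformly parabolic on the range of $f$. The classical theory \cite{LSU} gives a solution $T_tf$ between the same constants, which is smooth for $t>0$ and takes its datum in $L^1_{loc}$. Two such solutions satisfy Kato's inequality
\begin{equation}\label{kato}
\partial_t(u-\tilde u)_+\le\sum_i\partial_{x_ix_i}(u^{m_i}-\tilde u^{m_i})_+ .
\end{equation}
The powers are Lipschitz on the range in question. Testing with $e^{-\sqrt{1+|x|^2}}$ therefore gives uniqueness, comparison, and stability under a.e.\ convergence of data that stay between two positive constants. Testing with cut-off functions gives $L^1$ contraction, and the conservation of $\int(T_tf-c)$ when $c>0$ and $f-c\in L^1$.

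For bounded $f\ge0$ we put, as in \cite{FVV1},
$$
u_\ve(t)=T_t(f+\ve),\qquad u(t)=S_tf=\lim_{\ve\downarrow0}u_\ve(t).
$$
The limit is monotone. It solves \eqref{APM} in distributions with datum $f$, and
\begin{equation}\label{contr}
0\le S_tf\le\|f\|_\infty,\qquad\int(S_tf-S_tg)_+\le\int(f-g)_+ .
\end{equation}
If bounded functions $f_j$ with positive infima decrease to $f$, then $T_tf_j\downarrow S_tf$, because $S_tf\le T_tf_j\le T_t(f_j+\ve)\to T_t(f+\ve)$. The choice $f_j=u_{1/j}(s)$ shows that $S_t$ is a semigroup. By \eqref{contr} it extends to $L^1_+$. Since constants are solutions, $\int(u(t)-c)_+$ is nonincreasing for each $c\ge0$.

We shall use three more standard facts for $f\in L^1\cap L^\infty$. First, $u\in C([0,\infty);L^1_{loc})$, since space translations are controlled by \eqref{contr} and $u$ is Lipschitz in $t$ with values in distributions. Second, $u$ is smooth on any open space-time set where it has a positive lower bound, since interior estimates hold there for $u_\ve\ge u$ uniformly in $\ve$. Third, multiplying the equation of $u_\ve$ by $u_\ve-\ve$ and letting $\ve\to0$ gives $\partial_{x_i}u^{(m_i+1)/2}\in L^2(\R^N\times(0,\infty))$. Hence
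\begin{equation}\label{energy}
\nabla u^{(m_N+1)/2}\in L^2(\R^N\times(0,\infty)).
\end{equation}

For $k\le d\le N$, let $S^{(d)}_t$ be the semigroup of the equation in the first $d$ variables. This equation has the same $q$. We let $S_t^{(d)}$ act on functions on $\R^N$ by regarding the other variables as parameters, and we write $\Sigma_t=S^{(k)}_t$. If $f$ depends only on the first $d$ variables, then $S_tf=S^{(d)}_tf$. So the \emph{envelope} $f^\sharp(y)=\operatorname{ess\,sup}_{z,w}f(y,z,w)$ satisfies
\begin{equation}\label{env}
(S^{(d)}_tf)^\sharp\le\Sigma_tf^\sharp,\qquad k\le d\le N .
\end{equation}

\subsection{Scaling and Aleksandrov's principle}

For all $A,T>0$ the equation is invariant under
\begin{equation}\label{scal}
u\mapsto A^{-1}u(\ell_1x_1,\dots,\ell_Nx_N,Tt),\qquad\ell_i^2=TA^{m_i-1}.
\end{equation}
For the active equation this multiplies the mass by $A^{-k(q-1)/2}T^{-k/2}$. When $q>1$ we single out two transformations, which act only on the $y$ variables:
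$$
\cD_\lambda f=\lambda^\alpha f\big((\lambda^{a_i}y_i)_i\big),\qquad
\cT_\omega f=\omega^{2\alpha/k}f\big((\omega^{\alpha(1-m_i)/k}y_i)_i\big).
$$
The first preserves the mass, and $\cD_\lambda S^{(d)}_{\lambda t}=S^{(d)}_t\cD_\lambda$ for $k\le d\le k+l$. The second multiplies the mass by $\omega$ and commutes with $\Sigma_t$ and $\cD_\lambda$.

Let $\pi$ be the reflection in a hyperplane $\{x_i=c\}$ or $\{z\cdot e=c\}$. It leaves the equation invariant. If $f\ge f\circ\pi$ on one side of the hyperplane, the maximum principle for $u_\ve$ gives $u\ge u\circ\pi$ on that side. As in \cite{FVV1}, we call a function SSNI if it is even in each $x_i$ and nonincreasing in each $|x_i|$. We obtain:

\smallskip
(A1) The flow preserves the SSNI property. It also preserves the property of being radial and nonincreasing in $z$.

(A2) If $f$ is supported in $[-r,r]^N$ and $|c|\ge r$, then $u\ge u\circ\pi$ on the side of $\{x_i=c\}$ that contains the origin. In particular $u$ is monotone in $x_i$ for $x_i>r$ and for $x_i<-r$.
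\smallskip

Consider a sequence that is bounded in $L^1\cap L^\infty$, is tight, and has the property in (A2) with radii $r_j\to0$. It is eventually bounded in $BV$ on each compact box that avoids the coordinate hyperplanes. Hence
\begin{equation}\label{comp}
\mbox{such a sequence is relatively compact in $L^1$, and its limits are SSNI.}
\end{equation}

\subsection{Conservation of mass}

\begin{lemma}\label{mass}
If $q\ge1$, then $\int S_tf=\int f$ for all $f\in L^1_+$ and $t>0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is bounded. Let $I=\{i:m_i<1\}$ and $\nu_i=(1-m_i)/2$, so that $\sum_I\nu_i\le1$. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R,L\ge1$ use the test function $\phi=\prod_{i\in I}\chi(x_i/R^{\nu_i})\prod_{j\notin I}\chi(x_j/L)$. Its support has measure at most $C_LR$. For $i\in I$, H\"older's inequality gives
$$
\int u^{m_i}|\phi_{x_ix_i}|\le C_L\Big(\int_{|x_i|\ge R^{\nu_i}}u\Big)^{m_i},
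$$
which tends to zero boundedly as $R\to\infty$. For $j\notin I$ we have $\int u^{m_j}|\phi_{x_jx_j}|\le CL^{-2}\|f\|_\infty^{m_j-1}\|f\|_1$. Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

Let $q\ge1$ and $f\in L^1\cap L^\infty$. By the lemma, $u\in C([0,\infty);L^1)$. Moreover $u_\ve(t)-\ve\to u(t)$ in $L^1$, since these nonnegative functions converge a.e.\ and have equal integrals. It follows that
\begin{equation}\label{scheffe}
u_\ve(t)^m-\ve^m\to u(t)^m\quad\mbox{in $L^1$, boundedly in $t$, for every }m\ge1 .
\end{equation}
When $n=0$ we may integrate the equation of $u_\ve-\ve$ in $y$ and use \eqref{scheffe}. This gives, in distributions,
\begin{equation}\label{marg}
\partial_t\int u\,dy=\Delta_z\int u^q\,dy .
\end{equation}

\section{Smoothing effect and extinction}\label{sec.smooth}

\begin{lemma}\label{half}
Let $f\in L^1_+(\R^k)$ and $f\le1$. Then
\begin{equation}\label{moser}
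\|\Sigma_tf\|_\infty\le\tfrac14+Ct^{-k/2}\int(f-\tfrac14)_+ .
\end{equation}
Consequently, if $f\le A$ and $\|f\|_1\le M$, then $\Sigma_tf\le A/2$ for $t\ge C_0M^{2/k}A^{1-q}$. The constants depend only on the exponents.
\end{lemma}

\begin{proof}
For $\ve<1/4$, the function $\psi=(u_\ve-\frac14)_+$ is a subsolution of $\psi_t=\sum_i(c_i\psi_{y_i})_{y_i}$ with $c_i=m_i\max\{u_\ve,\frac14\}^{m_i-1}$. These coefficients lie between two fixed positive constants. By Moser's local estimate \cite{Mo}, $\psi(y,t)$ is at most a constant times the mean of $\psi$ over $\{|y'-y|<\sqrt t\}\times(t/2,t)$. Since $\int\psi(s)\le\int(f+\ve-\frac14)_+$, we get \eqref{moser} as $\ve\to0$. The last statement follows from \eqref{moser} with $t=1$ and the scaling \eqref{scal}.
\end{proof}

Let $q>1$. To descend from $2^JA$ to $A$ takes a time at most $C_0M^{2/k}\sum_{j\ge1}(2^jA)^{1-q}$, whatever $J$ is. Hence, by density, we recover the smoothing effect (cf.\ \cite{SJ06,FVV1})
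\begin{equation}\label{smooth}
\|\Sigma_tf\|_\infty\le C\|f\|_1^{2\alpha/k}t^{-\alpha}\qquad\mbox{for }f\in L^1_+(\R^k).
\end{equation}

Let $q<1$. Now $\sum_{j\ge0}(2^{-j}A)^{1-q}$ converges, so $\Sigma_tf=0$ for $t\ge CM^{2/k}A^{1-q}$. If $u_0$ is good, then so is $u_0^\sharp$, and \eqref{env} proves Theorem \ref{decay}(iii). By density and \eqref{contr}, $\|u(t)\|_1\to0$ for all $u_0\in L^1_+$. Together with Lemma \ref{mass}, this proves the statements on the mass in Theorem \ref{decay}.

\section{The self-similar fundamental solution of the active equation}\label{sec.fund}

In Sections \ref{sec.fund}--\ref{sec.asymp} we assume $q>1$. The result of this section is contained in \cite{FVV1,FVV2,FVV3} under the hypotheses of those papers. We need it without further conditions and so we give a proof. It relies on the mass difference argument of \cite{FVV1}, but does not require the solutions to be continuous.

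The rescaled flow is the semigroup of $L^1$ contractions
$$
\Phi_\tau=\cD_{e^\tau}\Sigma_{e^\tau-1}=\Sigma_{1-e^{-\tau}}\cD_{e^\tau},\qquad\tau\ge0 .
$$
It commutes with $\cT_\omega$. To measure tails we put
$$
Q_r=\{y:|y_i|<r^{\sigma_i}\ \forall i\},\qquad\delta=q-\max\{1,m_k\}>0,\qquad\cN(f)=\sup_{r>0}\,r^\delta\!\int_{Q_r^c}f .
$$
Note that $|Q_r|=2^kr$.

\begin{lemma}\label{tail}
If $\|f\|_1\le M$, then $\cN(\Phi_\tau f)\le C(M)+2^\delta e^{-\alpha\delta\tau}\cN(f)$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(Q_1)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_{1/2}$. Let $u=\Sigma_tg$ with $\|g\|_1\le M$, and test with $\chi((r^{-\sigma_i}y_i)_i)$. By conservation of mass, for $t\le1$,
$$
\int_{Q_r^c}u(t)\le\int_{Q_{r/2}^c}g+C\sum_{i\le k}r^{m_i-q}\int_0^1\!\!\int_{Q_r}u^{m_i}.
$$
If $m_i\le1$, the $i$-th term is at most $Cr^{1-q}$ by H\"older's inequality. If $m_i>1$, it is at most $Cr^{m_i-q}$ by \eqref{smooth}, because $\alpha(m_i-1)<1$. So the sum is at most $Cr^{-\delta}$ for $r\ge1$. For $r<1$ the left side is at most $Mr^{-\delta}$. Now take $g=\cD_{e^\tau}f$, for which $\cN(g)=e^{-\alpha\delta\tau}\cN(f)$.
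\end{proof}

\begin{lemma}\label{strict}
Let $f,\tilde f$ be bounded SSNI functions with the same mass $M>0$. If $\|\Sigma_tf-\Sigma_t\tilde f\|_1$ is constant for $t\ge0$, then $f=\tilde f$.
\end{lemma}

\begin{proof}
Let $u,\tilde u,u^*$ be the solutions with data $f,\tilde f,\max\{f,\tilde f\}$. They are SSNI, and $u^*\ge\max\{u,\tilde u\}$. The mass of $\max\{u,\tilde u\}$ is $M+\frac12\|u-\tilde u\|_1$, which is constant and thus equals the mass of $u^*$. Therefore $u^*=\max\{u,\tilde u\}$. By \eqref{energy} we may fix $t_0>0$ at which the powers $(m_k+1)/2$ of the three solutions lie in $H^1_{loc}$. At that time they have representatives that are continuous along almost every open ray from the origin.

Let $\Omega$ be the open set of points near which $u(t_0)$ has a positive essential lower bound. Since $u(t_0)$ is SSNI and not zero, $\Omega$ contains $0$ and is star-shaped, and $u(t_0)=0$ a.e.\ outside $\Omega$. Given $y\in\Omega$, there is $\eta>0$ such that $u(t_0)$ has positive mean on $\prod_i(|y_i|+\eta,|y_i|+2\eta)$. By $L^1$ continuity, this mean stays above some $c>0$ for $t$ near $t_0$. By the SSNI property, $u\ge c$ on $\prod_i(-|y_i|-\eta,|y_i|+\eta)$ for those $t$. So $u$ and $u^*$ are smooth and positive near $\Omega\times\{t_0\}$. Likewise, $\tilde u$ is smooth near $(0,t_0)$.

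Exchanging $u$ and $\tilde u$ if necessary, we have $u^*(0,t_0)=u(0,t_0)$. The strong maximum principle gives $u^*(t_0)=u(t_0)$ in the connected set $\Omega$. On almost every ray that leaves $\Omega$, continuity shows that $u(t_0)$, and hence $u^*(t_0)$, vanishes at the exit point. By monotonicity both vanish beyond it. Thus $u^*(t_0)=u(t_0)$ a.e., that is, $\tilde u(t_0)\le u(t_0)$. The masses are equal, so $\|f-\tilde f\|_1=\|u(t_0)-\tilde u(t_0)\|_1=0$.
\end{proof}

\begin{proposition}\label{fund}
For each $M>0$ the flow $\Phi_\tau$ has a unique stationary point $F_M\in L^1_+(\R^k)$ of mass $M$, and $\Phi_\tau f\to F_M$ in $L^1$ for every $f\in L^1_+(\R^k)$ of mass $M$. The function $F_M=\cT_MF_1$ is bounded, SSNI and nondecreasing in $M$.
\end{proposition}

\begin{proof}
Let $f,\tilde f$ be good data of mass $M$. By \eqref{smooth}, Lemma \ref{tail} and (A2), the criterion \eqref{comp} applies to their orbits. Along some sequence $\tau_j\to\infty$ they converge to bounded SSNI functions $F,\tilde F$ of mass $M$. For all $\tau\ge0$,
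$$
\|\Phi_\tau F-\Phi_\tau\tilde F\|_1=\lim_{s\to\infty}\|\Phi_sf-\Phi_s\tilde f\|_1 .
$$
Since $\cD_\lambda$ is an isometry, Lemma \ref{strict} gives $F=\tilde F$, so the limit is zero. By density, $\|\Phi_sf-\Phi_s\tilde f\|_1\to0$ for any two data of equal mass. Applying this to $f$ and $\Phi_\tau f$ we get $\Phi_\tau F=F$. Hence $F_M:=F$ attracts all data of mass $M$ and is unique. Uniqueness gives $F_M=\cT_MF_1$. Monotonicity follows by comparing the orbits of ordered data.
\end{proof}

We set $F_0=0$. The identity $F_M=\cT_MF_1$ gives \eqref{kappa}, and $\Sigma_tF_M=U_M(1+t)$. Both $F_M$ and $B_M$ are ordered by mass, and dilations act continuously on $L^1$. Hence, for all $M,M',T\ge 0$,
\begin{equation}\label{Wprop}
\|W_M(t)-W_{M'}(t)\|_1=|M-M'|,\qquad\lim_{t\to\infty}\|W_M(t+T)-W_M(t)\|_1=0 .
\end{equation}

\section{A decoupling estimate}\label{sec.dec}

Let $k\le d<N$ and write $x=(\hat x,\xi)\in\R^d\times\R^{N-d}$. Put
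$$
\osc_\eta f=\sup_{|\zeta|\le\eta}\int|f(\hat x,\xi+\zeta)-f(\hat x,\xi)|\,dx .
$$
By \eqref{contr} this quantity does not increase along the flow. The next estimate is obtained by doubling the variable $\xi$, in the manner of Kuznetsov \cite{Ku}.

\begin{lemma}\label{dec}
Let $f\in L^1_+\cap L^\infty$, and let $K(s)$ be an upper bound for both $S_sf$ and $S^{(d)}_sf$. Then for all $t,\eta>0$
$$
\|S_tf-S_t^{(d)}f\|_1\le2\osc_\eta f+\frac{C\|f\|_1}{\eta^2}\sum_{j>d}\int_0^tK(s)^{m_j-1}ds .
$$
\end{lemma}

\begin{proof}
Let $u=S_tf$ and $\hat u=S_t^{(d)}f$. Let $\phi$ be a standard mollifier on $\R^{N-d}$ supported in $\{|\xi|\le\eta\}$. For a.e.\ $\zeta$, the function $\hat u(\hat x,\zeta,t)$ is a solution of \eqref{APM} that has finite mass in $\hat x$ and does not depend on $\xi$. Apply \eqref{kato}, in both orders, to the $\ve$-approximations of $u$ and of this solution, with the test function $\phi(\xi-\zeta)$. The derivatives in $\hat x$ do not contribute, since for $\ve>0$ the differences of the powers are integrable on $\R^d\times\operatorname{supp}\phi(\cdot-\zeta)$. As $m_j>1$ for $j>d$, we can let $\ve\to0$ by \eqref{scheffe}:
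\begin{align*}
\int|u(x,t)-\hat u(\hat x,\zeta,t)|&\,\phi(\xi-\zeta)\,dx\le\int|f(x)-f(\hat x,\zeta)|\,\phi(\xi-\zeta)\,dx\\
&+\sum_{j>d}\int_0^t\!\!\int\big(u(x,s)^{m_j}+\hat u(\hat x,\zeta,s)^{m_j}\big)|\phi_{x_jx_j}(\xi-\zeta)|\,dx\,ds .
\end{align*}
After integration in $\zeta$, the right side is bounded by $\osc_\eta f$ plus the last term in the statement. Replacing $\hat u(\hat x,\zeta,t)$ by $\hat u(\hat x,\xi,t)$ on the left costs at most another $\osc_\eta f$, by the contraction property of $S^{(d)}_t$.
\end{proof}

\section{The borderline directions}\label{sec.border}

In this section $n=0$ and $l\ge1$. We prove the following.

\begin{theorem}\label{border}
If $u_0\in L^1_+(\R^{k+l})$ has mass $M$, then $\|u(t)-W_M(t)\|_1\to0$ as $t\to\infty$.
\end{theorem}

By \eqref{contr} and \eqref{Wprop} we may assume that $u_0$ is good, and constants may depend on $u_0$. We pass to the variables
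$$
v(\tau)=\cD_{e^\tau}u(e^\tau-1),\qquad\rho(z,\tau)=\int v\,dy,\qquad G(z,\tau)=\int v^q\,dy .
$$
The rescaled evolution is autonomous. By \eqref{env}, \eqref{marg} and $\alpha(q-1)=1$,
\begin{equation}\label{vflow}
v(\tau+T)=\cD_{e^T}S_{e^T-1}v(\tau),\qquad v(\tau+T)^\sharp\le\Phi_Tv(\tau)^\sharp,\qquad\rho_\tau=\Delta_zG .
\end{equation}
We shall use the identities
$$
\frac1\beta=\frac2k+\frac2l,\qquad\frac{2\beta}k=\frac l{k+l}=1-2b .
$$

\subsection{The logarithmic decay}

\begin{proposition}\label{log}
The functions $\cT_{\tau^\beta}v(\tau)^\sharp$, $\tau\ge1$, are bounded in $L^1\cap L^\infty(\R^k)$, and $\cN$ is bounded on them. In particular, for $\tau>0$,
\begin{equation}\label{logb}
\|v(\tau)\|_\infty^{q-1}\le C(1+\tau)^{2b-1},\qquad\|\rho(\tau)\|_\infty\le C(1+\tau)^{-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
By comparison and (A1) we may assume that $v$ is radial and nonincreasing in $z$. Then $g(\tau):=v(\tau)^\sharp$ is the monotone limit of $v(\cdot,z,\tau)$ as $z\to0$. By \eqref{vflow}, $\|g(\tau)\|_1$ is nonincreasing. By Lemma \ref{tail}, $\cN(g(\tau))\le C$ for all $\tau\ge0$. Let $\omega_0=\max\{1,\|g(0)\|_1\}$.

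\smallskip
$\bullet$ \emph{Step 1. The slice has its natural shape.} We claim that
\begin{equation}\label{shape}
\|\cT_{1/\omega}g(\tau)\|_\infty+\cN(\cT_{1/\omega}g(\tau))\le C
\end{equation}
whenever $\tau\ge2$, $\tau^{-\beta}\le\omega\le\omega_0$ and $\|g(\tau/2)\|_1\le\omega$, with $C$ independent of $\tau$ and $\omega$. Indeed, $f=\cT_{1/\omega}g(\tau/2)$ has mass at most $1$, and $\cT_{1/\omega}g(\tau)\le\Phi_{\tau/2}f$. The uniform bound follows from \eqref{smooth}. The map $\cT_{1/\omega}$ dilates each axis by a fixed power of $\omega$. Hence $\cN(f)\le C\omega^{-B}\le C\tau^{B\beta}$, where $B\ge0$ depends only on the exponents. Lemma \ref{tail} then gives
$$
\cN(\Phi_{\tau/2}f)\le C+C\tau^{B\beta}e^{-\alpha\delta\tau/2}\le C .
$$

$\bullet$ \emph{Step 2. The slice must lose mass.} Let $T\ge1$ and $T^{-\beta}\le\omega\le\omega_0$. Suppose that
\begin{equation}\label{stall}
\|g(T)\|_1\le\omega\qquad\mbox{and}\qquad\|g(4T)\|_1>4^{-\beta}\omega .
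\end{equation}
We claim that $T\omega^{1/\beta}\le C_*$, with $C_*$ independent of $T$ and $\omega$.

For $\tau\in[2T,4T]$ estimate \eqref{shape} applies, and $\cT_{1/\omega}g(\tau)$ has mass at least $4^{-\beta}$. By the bound on $\cN$, half of that amount lies in a fixed box. H\"older's inequality then bounds $\int(\cT_{1/\omega}g(\tau))^q$ from below. Undoing the scaling,
\begin{equation}\label{two}
\int g(\tau)^q\,dy\ge c\,\omega^{\gamma},\qquad\|v(\tau)\|_\infty^{q-1}\le C\omega^{2/k}\qquad(2T\le\tau\le4T).
\end{equation}
We now integrate in time, a device familiar from the isotropic theory \cite{DK}. The function $H(z)=\int_{2T}^{4T}G(z,\tau)\,d\tau$ satisfies
$$
\Delta H=\rho(4T)-\rho(2T)\ge-\omega .
$$
So $H+\omega|z|^2/(2l)$ is subharmonic, and its means over the balls $\{|z|<r\}$ increase with $r$. By monotone convergence and \eqref{two}, their limit as $r\to0$ is $\int_{2T}^{4T}\!\int g^q\ge2cT\omega^\gamma$. Also $\int H\,dz\le CT\omega^{2/k}$, by \eqref{two} and conservation of mass. Therefore
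$$
2cT\omega^{\gamma}\le C_1T\omega^{2/k}r^{-l}+\omega r^2\qquad\mbox{for all }r>0 .
$$
Choosing $r^l=C_1/(c\omega)$ gives $T\omega^{2/k+2/l}\le C_*$, as claimed.

\smallskip
$\bullet$ \emph{Step 3. Iteration.} Fix $T_0>\max\{1,C_*\}$, and put $T_j=4^jT_0$ and $\omega_j=4^{-j\beta}\omega_0$. Then $T_j^{-\beta}\le\omega_j\le\omega_0$ and $T_j\omega_j^{1/\beta}>C_*$, so \eqref{stall} cannot hold for $(T_j,\omega_j)$. By induction, $\|g(T_j)\|_1\le\omega_j$ for all $j$. Thus $\|g(\tau/2)\|_1\le C_2\tau^{-\beta}$ for some $C_2\ge1$ and all $\tau>0$. For large $\tau$ we apply \eqref{shape} with $\omega=C_2\tau^{-\beta}$. This proves the first statement, which is clear on bounded time intervals. Estimates \eqref{logb} follow from it and from the definition of $\cT$.
\end{proof}

\subsection{Compactness and local equilibrium}

We perform a second rescaling. Let
$$
(\mathcal R_\tau f)(\cdot,z)=\cT_{\tau^\beta}\big[f(\cdot,\tau^bz)\big],\qquad V(\tau)=\mathcal R_\tau v(\tau).
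$$
Since $\beta=lb$, the map $\mathcal R_\tau$ is an isometry of $L^1(\R^{k+l})$.

\begin{lemma}\label{orbit}
The set $\{V(\tau):\tau\ge1\}$ is relatively compact in $L^1(\R^{k+l})$.
\end{lemma}

\begin{proof}
Test $\rho_\tau=\Delta G$ with cut-offs of $|z|^2$, whose Laplacians are uniformly bounded. By \eqref{logb} we get
\begin{equation}\label{mom}
\int|z|^2\rho(z,\tau)\,dz\le C+C\int_0^\tau(1+s)^{2b-1}ds\le C(1+\tau)^{2b}.
\end{equation}
So $V(\tau)$ is tight in $z$. As $V(\tau)\le\cT_{\tau^\beta}v(\tau)^\sharp$, Proposition \ref{log} shows that it is uniformly bounded, and tight in $y$ on bounded sets of $z$. Under the two rescalings, the radius in (A2) is multiplied by $\tau^{-b}$ in the $z$ directions, and by $e^{-a_i\tau}$ times a power of $\tau$ in the direction $y_i$. All these factors tend to zero. Hence \eqref{comp} applies along any sequence $\tau_j\to\infty$. On bounded intervals, $V$ is continuous with values in $L^1$.
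\end{proof}

For $f\in L^1_+(\R^{k+l})$ define the associated local equilibrium
$$
(\Pi f)(y,z)=F_{\int f(y',z)\,dy'}(y).
$$
Since the $F_M$ are ordered, $\Pi$ is an $L^1$ contraction. Moreover $\Pi^2=\Pi$, and both $\Pi$ and $\Phi_T$ (acting for each fixed $z$) commute with $\mathcal R_\tau$. By Proposition \ref{fund} and dominated convergence in $z$, we have $\Phi_Tf\to\Pi f$ in $L^1$ as $T\to\infty$. The convergence is uniform on compact sets of data, because all these maps are contractions.

\begin{lemma}\label{loceq}
$D(\tau):=\|v(\tau)-\Pi v(\tau)\|_1\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Fix $T,\eta>0$. We apply Lemma \ref{dec} with $d=k$, datum $v(\tau)$, time $e^T-1$, width $\eta\tau^b$, and $K\equiv\|v(\tau)\|_\infty$. By \eqref{vflow} and \eqref{logb},
$$
\|v(\tau+T)-\Phi_Tv(\tau)\|_1\le2\osc_\eta V(\tau)+C\eta^{-2}e^T\tau^{-1}.
$$
The properties of $\Pi$ give $D(\tau+T)\le2\|v(\tau+T)-\Pi v(\tau)\|_1$. Therefore
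$$
\limsup_{\tau\to\infty}D(\tau)\le4\sup_{\tau\ge1}\osc_\eta V(\tau)+2\sup_{\tau\ge1}\|\Phi_TV(\tau)-\Pi V(\tau)\|_1 .
$$
By Lemma \ref{orbit}, the right side tends to zero as $\eta\to0$ and $T\to\infty$.
\end{proof}

\subsection{The limit equation}

We need Pierre's uniqueness theorem \cite[Theorem 1]{Pi} in the following form. Let $\rho_1,\rho_2\ge0$ solve $\rho_s=\kappa\Delta\rho^\gamma$ in distributions on $\R^l\times(0,T)$. Assume that $\rho_i$ and $\rho_i^\gamma$ are integrable on this set, that $\rho_i$ is bounded on $\R^l\times(s_0,T)$ for each $s_0>0$, and that $\rho_1(s)-\rho_2(s)\to0$ in distributions as $s\to0$. Then $\rho_1=\rho_2$.

\medskip
\noindent{\sl Proof of Theorem \ref{border}.} By \eqref{logb}, both $v(\tau)$ and $\Pi v(\tau)$ have sup norm at most $C\tau^{\alpha(2b-1)}$. So \eqref{kappa} gives
$$
\|G(\tau)-\kappa\rho(\tau)^\gamma\|_1\le\|v(\tau)^q-(\Pi v(\tau))^q\|_1\le C\tau^{2b-1}D(\tau).
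$$
Following the rescaling method of \cite{KV}, put
$$
\rho_\lambda(z,s)=\lambda^\beta\rho(\lambda^bz,\lambda s),\qquad G_\lambda(z,s)=\lambda^{\beta\gamma}G(\lambda^bz,\lambda s).
$$
Then $\partial_s\rho_\lambda=\Delta G_\lambda$, the mass of $\rho_\lambda(s)$ is $M$, and by \eqref{logb} and \eqref{mom}
\begin{gather*}
\rho_\lambda(s)\le Cs^{-\beta},\qquad\|G_\lambda(s)\|_1\le Cs^{2b-1},\qquad\int|z|^2\rho_\lambda(s)\,dz\le C(\lambda^{-1}+s)^{2b},\\
\|G_\lambda(s)-\kappa\rho_\lambda(s)^\gamma\|_1\le Cs^{2b-1}D(\lambda s).
\end{gather*}
For fixed $s$, $\rho_\lambda(s)$ is a fixed dilation of $\int V(\lambda s)\,dy$. By Lemma \ref{orbit}, it stays in a compact subset of $L^1$ for $\lambda\ge1/s$. The bound on $G_\lambda$ makes $\rho_\lambda$ equicontinuous in $s$ with values in distributions. Hence every sequence $\lambda\to\infty$ has a subsequence along which $\rho_\lambda(s)\to\rho_\infty(s)$ in $L^1$ for every $s>0$.

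By Lemma \ref{loceq} and dominated convergence, $\partial_s\rho_\infty=\kappa\Delta\rho_\infty^\gamma$. The limit has mass $M$ and second moment at most $Cs^{2b}$, so it tends to $M\delta_0$ as $s\to0$. It satisfies $\rho_\infty\le Cs^{-\beta}$, whence $\|\rho_\infty(s)^\gamma\|_1\le Cs^{2b-1}$, which is integrable at $s=0$. Pierre's theorem gives $\rho_\infty(z,s)=B_M(z,\kappa s)$.

Taking $s=1$, we find that $\|\rho(\tau)-B_M(\cdot,\kappa\tau)\|_1\to0$. With Lemma \ref{loceq} this yields $\|v(\tau)-F_{B_M(z,\kappa\tau)}\|_1\to0$. In the original variables this reads $\|u(t)-W_M(1+t)\|_1\to0$, and \eqref{Wprop} removes the time shift.\hfill$\square$

\section{Asymptotic behaviour}\label{sec.asymp}

We now prove Theorem \ref{main} and Theorem \ref{decay}(i). Let $d=k+l$. Proposition \ref{fund} (for $l=0$) and Theorem \ref{border} (for $l\ge1$), together with \eqref{Wprop}, show that
\begin{equation}\label{red}
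\lim_{t\to\infty}\|S^{(d)}_{t-T}f-W_{\|f\|_1}(t)\|_1=0\qquad\mbox{for }f\in L^1_+(\R^d),\ T\ge0 .
\end{equation}
This is \eqref{L1} when $n=0$.

\smallskip
(1) \emph{Convergence in $L^1$ for $n\ge1$.} Let $u_0$ be good, and put $K(t)=\|\Sigma_tu_0^\sharp\|_\infty$. By \eqref{smooth},
\begin{equation}\label{K}
K(t)\le\min\big\{\|u_0\|_\infty,\ C\|u_0^\sharp\|_1^{2\alpha/k}t^{-\alpha}\big\}.
\end{equation}
By \eqref{env}, $K(t)$ bounds both $u(t)$ and $S^{(d)}_{t-T}u(T)$ for $t\ge T$. Lemma \ref{dec} gives
$$
\sup_{t\ge T}\|u(t)-S^{(d)}_{t-T}u(T)\|_1\le\theta(T):=\inf_{\eta>0}\Big\{2\osc_\eta u_0+\frac{CM}{\eta^2}\sum_{j>d}\int_T^\infty K^{m_j-1}dt\Big\}.
$$
In the frozen directions $\alpha(m_j-1)>1$. So the integrals converge, and $\theta(T)\to0$ as $T\to\infty$. The flow $S^{(d)}$ conserves the mass for each fixed $w$, and therefore $\|\mu_t-\mu_T\|_1\le\theta(T)$ for $t\ge T$. Hence $\mu_t$ has a limit $\mu$ in $L^1$, and $\|\mu-\mu_T\|_1\le\theta(T)$. By \eqref{red} and dominated convergence in $w$,
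$$
\lim_{t\to\infty}\|S^{(d)}_{t-T}u(T)-W_{\mu_T(w)}(t)\|_{L^1(\R^N)}=0 .
$$
Using \eqref{Wprop} we get $\limsup_{t\to\infty}\|u(t)-\mathcal U(t)\|_1\le2\theta(T)$ for every $T$, which is \eqref{L1}. The maps $u_0\mapsto u(t)$ and $u_0\mapsto\mu_t$ are order preserving contractions, and $\mu\mapsto\mathcal U(t)$ is an isometry. The result thus extends to all $u_0\in L^1_+$, and $u_0\mapsto\mu$ is an order preserving contraction.

\smallskip
(2) \emph{The range is dense.} Let $\mu_0$ be good on $\R^n$. Take $u_0=\lambda^k\varphi(\lambda y,z)\mu_0(w)$, where $\varphi$ is good on $\R^d$ and has unit mass. The initial marginal is $\mu_0$, and neither $\|u_0^\sharp\|_1$ nor $\osc_\eta u_0$ depends on $\lambda$. By \eqref{K} and dominated convergence, $\int_0^\infty K^{m_j-1}dt\to0$ as $\lambda\to0$. Hence $\|\mu-\mu_0\|_1\le\theta(0)\to0$.

\smallskip
(3) \emph{Decay and $L^p$ convergence.} A good $u_0$ lies below a function that is independent of $w$ and good on $\R^d$. By comparison, $\mu$ is bounded. Also $\|u(t)\|_\infty\le Ch(t)$ for large $t$, by \eqref{smooth} if $l=0$ and by \eqref{logb} if $l\ge1$. The scaling laws of $F_M$ and $B_M$ give
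$$
\mathcal U(x,t)=h(t)\,\mathcal P\Big(\big(t^{-1/2}h(t)^{(1-m_i)/2}y_i\big)_i,\ (\log t)^{-b}z,\ w\Big),
$$
where $\mathcal P=F_{B_{\mu(w)}(z,\kappa)}(y)$ if $l\ge1$ and $\mathcal P=F_{\mu(w)}(y)$ if $l=0$. The function $\mathcal P$ is bounded and has mass $M$. The $L^p$ statement follows by interpolating between \eqref{L1} and the uniform bounds. Finally, \eqref{L1} says that $u(t)/h(t)$, written in the variables of $\mathcal P$, converges to $\mathcal P$ in $L^1$. Therefore $\liminf\|u(t)\|_\infty/h(t)\ge\|\mathcal P\|_\infty>0$.\hfill$\square$

\section{The critical case $q=1$}\label{sec.crit}

It remains to prove Theorem \ref{decay}(ii). Here $\sum_{i\le k}(1-m_i)=2$, which forces $k\ge3$. For the active equation, the scaling \eqref{scal} with $T=1$ changes the height but not the mass.

\subsection{The upper bound}

For $u=\Sigma_tf$ with $f\in L^1_+\cap L^\infty(\R^k)$, consider the nonincreasing functions
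$$
E_j(t)=\int(u(t)-2^{-j})_+\,dy,\qquad j\in\mathbb Z .
$$
The scaling just mentioned, with $A$ a power of $2$, simply shifts the index $j$. We show that $j_+$ is a travelling barrier for this sequence.

\begin{lemma}\label{wave}
There is $T>0$, depending only on the exponents, such that if $E_j(0)\le j_+$ for all $j$, then $E_j(T)\le(j-1)_+$ for all $j$.
\end{lemma}

\begin{proof}
We have $f\le1$ and $E_2(0)\le2$. By \eqref{moser}, $u(T)\le1/2$ if $T$ is large. This settles $j\le1$.

Let $j\ge2$ and suppose that $E_j(T)>j-1$. Then $E_j(t)-E_{j-2}(t)>1$ on $[0,T]$. Rescale so that the level $2^{-j}$ becomes $1$. The last inequality then implies $|\{u(t)>1\}|\ge1/3$ on $[0,T]$. Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''=2\cdot{\bf 1}_{[1/2,1]}$, so that $(s-1)_+\le\Psi(s)\le(s-\frac12)_+$. For $\ve<1/4$, put $\psi=\min\{(u_\ve-\frac12)_+,\frac12\}$. By Sobolev's inequality and $u_\ve\ge u$,
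$$
-\frac d{dt}\int\Psi(u_\ve)\ge c\int|\nabla\psi|^2\ge c\,|\{u_\ve>1\}|^{1-2/k}\ge c_0>0 ,
$$
where $c_0$ depends only on the exponents. Integrating, letting $\ve\to0$ and returning to the original levels, we get
$$
E_j(T)\le E_{j+1}(0)-c_0T\le j+1-c_0T .
$$
This is a contradiction if $c_0T\ge2$.
\end{proof}

Let $J\ge1$ be an integer and $\|f\|_1\le J$. If $f\le2^{-J}$, the hypothesis of the lemma holds, and $2J$ applications of it give $u(2JT)\le2^{-2J}$. By the mass preserving scaling, $\|\Sigma_{2JT}f\|_\infty\le2^{-J}\|f\|_\infty$ for every bounded $f$ with $\|f\|_1\le J$.

If instead $\|f\|_1\le M$, we apply this to $f(\lambda y)$ with $\lambda=(M/J)^{1/k}$. The factor $2^{-J}$ is then reached at time $2JT\lambda^2=2TM^{2/k}J^{1-2/k}$. Choosing the largest $J$ for which this time is at most $t$, we obtain
\begin{equation}\label{super}
\|\Sigma_tf\|_\infty\le2\|f\|_\infty\exp\big(-c\,M^{-\frac2{k-2}}\,t^{\frac k{k-2}}\big).
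\end{equation}

For the full equation we may assume, by comparison, that $n=0$ and that $u_0$ is radial and nonincreasing in $z$. By \eqref{marg}, $\int u\,dy$ solves the heat equation in $\R^l$. Together with (A1), this gives
$$
\|u(t)^\sharp\|_1=\Big\|\int u(t)\,dy\Big\|_\infty\le Ct^{-l/2}.
$$
Now \eqref{env} and \eqref{super} give $\|u(2t)\|_\infty\le\|\Sigma_tu(t)^\sharp\|_\infty\le C\exp(-c\,t^{(k+l)/(k-2)})$. This is the upper bound.

\subsection{The lower bound}

Fix a large time $t$. Let $J\ge 1$ be an integer to be chosen and $\lambda=(Jt^{l/2})^{-1/k}$. Take $\chi$ as in Lemma \ref{tail}. Let $\chi'$ and $\chi''$ be cut-off functions on $\R^l$ and $\R^n$ that equal $1$ on the unit ball. We use the test function
$$
\phi(x)=\chi'\Big(\frac z{L\sqrt t}\Big)\chi''\Big(\frac wL\Big)\,\frac1J\sum_{j=1}^J\chi_j(y),\qquad\chi_j(y)=\chi\big((\lambda^{-1}2^{-j\sigma_i}y_i)_i\big),
$$
in the inequality
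$$
\int u(t)\phi\ge\int u_0\phi-\sum_{i=1}^N\int_0^t\!\!\int u^{m_i}|\phi_{x_ix_i}| .
$$
By the upper bound, $\int_0^\infty\|u(s)\|_\infty^{m_i-1}ds<\infty$ in the frozen directions. So the terms with $i>k$ add up to at most $CL^{-2}$. We fix $L$, independently of $t$, so that this is at most $M/4$ and $\operatorname{supp}u_0\subset\{|x|<L\}$.

The derivatives of $\chi_j$ vanish outside the disjoint shells $\lambda(Q_{2^j}\setminus Q_{2^{j-1}})$. The part of $\operatorname{supp}\phi$ over the $j$-th shell has measure at most $C\lambda^k2^jt^{l/2}=C2^j/J$. Let $M_j(s)$ be the mass of $u(s)$ in that part. For $i\le k$ we have $|\partial_{y_iy_i}\chi_j|\le C\lambda^{-2}2^{-j(1-m_i)}$. Two applications of H\"older's inequality give
$$
\int u^{m_i}|\phi_{y_iy_i}|\le\frac C{J\lambda^2}\sum_{j=1}^JM_j^{m_i}J^{m_i-1}\le\frac{CM^{m_i}}{J\lambda^2}.
$$
Hence the terms with $i\le k$ add up to at most $Ct^{(k+l)/k}J^{-(k-2)/k}$. This is at most $M/8$ if $J=\lceil C_3t^{(k+l)/(k-2)}\rceil$ with $C_3$ large.

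With this choice $\lambda$ is comparable to a power of $t$, so $\chi_j=1$ on the support of $u_0$ for $j\ge C\log t$. Thus $\int u_0\phi\ge7M/8$ for large $t$, and $\int u(t)\phi\ge M/2$. Since $|\operatorname{supp}\phi|\le C2^J$, we conclude that $\|u(t)\|_\infty\ge c\,2^{-J}$. The proof of Theorem \ref{decay} is complete.\hfill$\square$

\section{Comments and open problems}

\noindent$\bullet$ For $q\le1$ we have not determined the asymptotic profile. When $q=1$, the isotropic result \cite{GPV} suggests a profile built from a stationary solution with a point singularity. When $q<1$, one expects self-similarity of the second kind near the extinction time, see \cite{VazSmooth}.

\smallskip
\noindent$\bullet$ If $u_0$ is good and of bounded variation in $w$, then $\osc_\eta u_0\le C\eta$. The bound $\|\mu_t-\mu\|_1\le\theta(t)$ then gives $\|\mu_t-\mu\|_1=O(t^{-\alpha(m_{k+l+1}-q)/3})$. We do not expect this exponent to be optimal. It would also be interesting to characterize the range of $u_0\mapsto\mu$.

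\smallskip
\noindent$\bullet$ Theorem \ref{main} leaves open the convergence in the $L^\infty$ norm when $l+n\ge1$.

\end{document}
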